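# A short proof of metastability for the dilute Curie–Weiss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier, Marello and Pulvirenti proved that the mean metastable exit time of the Ising model on a dense Erdős–Rényi graph equals that of the Curie–Weiss model, up to a random factor whose logarithm has sub-Gaussian tails. We give a short, self-contained proof, valid in the whole metastable regime and with better constants. One application of the maximum principle controls the equilibrium potential, and Jensen's inequality gives the tails. As a complement, we show that the random factor is asymptotically log-normal.

## 1. Introduction

### The model

Fix $p\in(0,1)$ and let $J_{ij}=J_{ji}$, $1\le i<j\le N$, be independent Bernoulli($p$) variables, with law $\mathbb P$ and expectation $\mathbb E$. On $S=\{-1,1\}^N$ put
$$H(\sigma)=-\frac1{Np}\sum_{i<j}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i,\qquad w=e^{-\beta H}.$$
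Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. The Metropolis chain moves from $\sigma$ to $\sigma^i$ with probability
$$q(\sigma,\sigma^i)=\tfrac1N\min\{1,\,w(\sigma^i)/w(\sigma)\},$$
and otherwise stays put. We write $\mathrm P_\sigma,\mathrm E_\sigma$ for its law and expectation, and $\tau_A$ for the first positive time at which it is in $A$. **A tilde marks the corresponding object for the Curie–Weiss model**, in which every $J_{ij}$ is replaced by $p$.

The Curie–Weiss free energy is
$$f(m)=-\frac{m^2}2-hm+\frac1\beta\Big(\frac{1+m}2\log\frac{1+m}2+\frac{1-m}2\log\frac{1-m}2\Big).$$
We work in the *metastable regime*: $\beta>1$, $h>0$, and $f'$ has three zeros $m_-<m_*<m_+$ in $(-1,1)$. For each $\beta>1$ this includes all small $h>0$. Then $f$ strictly decreases on $[-1,m_-]$ and $[m_*,m_+]$, and strictly increases on $[m_-,m_*]$.

The *level* $S_k$ is the set of configurations with $k$ plus spins, that is, with magnetisation $m_k=2k/N-1$. Let $m_a,m_b$ be the values closest to $m_-,m_+$, and put $A=S_a$, $B=S_b$. Define the unnormalised capacity, the last-exit biased distribution on $A$, and the mean exit time by
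$$\operatorname{cap}=\sum_{\sigma\in A}w(\sigma)\mathrm P_\sigma(\tau_B<\tau_A),\qquad \nu(\sigma)=\frac{w(\sigma)\mathrm P_\sigma(\tau_B<\tau_A)}{\operatorname{cap}},\qquad T=\mathrm E_\nu\tau_B .$$
By symmetry, $\tilde T$ is the mean time the Curie–Weiss magnetisation takes to go from $m_a$ to $m_b$. Finally, set
$$\alpha=\frac{\beta^2(1-p)}{4p}.$$

**Theorem 1.** *In the metastable regime, for every $s>0$,*
$$\liminf_{N\to\infty}\ \mathbb P\Big(e^{-\alpha-s}\le T/\tilde T\le e^{2\alpha+s}\Big)\ \ge\ 1-6e^{-s^2/(16\alpha)}.$$

### Previous results

Den Hollander and Jovanovski [7] determined the mean exit time up to a polynomial factor, uniformly over starting points in the metastable set. They expected the prefactor to be random, but did not identify it.

The main theorem of Bovier, Marello and Pulvirenti [6] states that, for small $h>0$,
$$C_1e^{-s}(1+o(1))\le T/\tilde T\le C_2e^{s}(1+o(1))$$
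with limiting probability at least $1-k_1e^{-k_2s^2}$. Their proof uses Talagrand's inequality, a second-moment argument, a test flow, and a long analysis of the equilibrium potential modelled on [1].

The simplest earlier proof I know is due to Bovier, den Hollander, Marello, Pulvirenti and Slowik [5]. For the present model it gives the interval of Theorem 1 with failure probability $4e^{-p^2s^2/(4\beta^2)}$. It starts from metastability of the Curie–Weiss chain in the sense of Schlichting and Slowik [10], a condition on the capacities of arbitrary sets, and transfers it to the random chain. It then uses the theory of [10] to localise the equilibrium potential, and combines McDiarmid's inequality with separate estimates of the means. That paper also covers more general couplings and moment bounds, which we do not consider. Its method is extended to Potts models in [8].

### What is new

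The complete proof of Theorem 1 is Section 2. Its first two steps are the standard potential theory of [2, 4], applied as in [5, 6]. The two hard parts of the earlier proofs are replaced as follows.

* **The equilibrium potential** is trapped between two explicit tilts of the Curie–Weiss potential (Step 4). Superharmonic barriers appear in [1, 6], and comparison with a perturbed Curie–Weiss chain appears in [7]. Our barriers have the exact boundary values and work on all levels between $A$ and $B$, including those near the critical points of $f$. So we need no decomposition of the state space, renewal argument, path counting or theory of metastable sets.
* **The tails** follow from Jensen's inequality for positive and negative powers (Step 5). No concentration inequality for nonlinear functions of the couplings is needed.

We do not need the Eyring–Kramers formula for $\tilde T$ either. Beyond elementary facts, we use only Hoeffding's inequality: a sum of independent centred variables, lying in intervals of lengths $\ell_i$, exceeds $t>0$ with probability at most $\exp(-2t^2/\sum\ell_i^2)$.

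Section 3 checks that Theorem 1 implies the theorem of [6] with its explicit constants. Section 4, which is not needed for Theorem 1, identifies the prefactor. To my knowledge this result is new.

**Theorem 2.** *Let $\xi=\frac\beta{Np}\sum_{i<j}(J_{ij}-p)$. In the metastable regime,*
$$\log(T/\tilde T)=(m_-^2-m_*^2)\,\xi-\alpha(m_-^4-m_*^4)+o_{\mathbb P}(1).$$
*Hence $\log(T/\tilde T)$ converges in law to a normal variable with mean $-\alpha(m_-^4-m_*^4)$ and variance $2\alpha(m_-^2-m_*^2)^2>0$.*

## 2. Proof of Theorem 1

Throughout, $N$ is large. The letter $C$ denotes a positive constant that depends only on $p,\beta,h$ and may change from one use to the next. We write $\mu(F)$ for the integral of $F$ against $\mu$.

### Step 1. The hitting-time formula

Give the edge $\gamma=\{\sigma,\sigma^i\}$ of the hypercube the conductance
$$c(\gamma)=w(\sigma)q(\sigma,\sigma^i)=\tfrac1N\min\{w(\sigma),w(\sigma^i)\}.$$
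Let $\nabla_\gamma g$ be the increment of $g$ along $\gamma$, oriented towards the higher level, and let $Lg(\sigma)=\sum_iq(\sigma,\sigma^i)(g(\sigma^i)-g(\sigma))$. Summation by parts gives
$$\mathcal E(g,g'):=\sum_\gamma c(\gamma)\,\nabla_\gamma g\,\nabla_\gamma g'=-\sum_\sigma w\,g'\,Lg .$$

Let $u$ be the equilibrium potential: $u=1$ on $A$, $u=0$ on $B$, and $u(\sigma)=\mathrm P_\sigma(\tau_A<\tau_B)$ elsewhere. Then $Lu=0$ off $A\cup B$, and $-Lu(\sigma)=\mathrm P_\sigma(\tau_B<\tau_A)$ on $A$. Hence $\mathcal E(u,g)=\operatorname{cap}\cdot\,\nu(g)$ for every $g$ that vanishes on $B$. In particular,
$$\mathcal E(u,g)=\operatorname{cap}\qquad\text{whenever } g|_A=1,\ g|_B=0. \tag{1}$$
Now take $g=0$ on $B$ and $g(\sigma)=\mathrm E_\sigma\tau_B$ elsewhere. Since $Lg=-1$ off $B$, we get
$$T=M/\operatorname{cap},\qquad\text{where } M=\sum_\sigma w(\sigma)u(\sigma). \tag{2}$$
The same identities hold with tildes.

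### Step 2. The capacity

Let $K$ be the symmetric matrix with zero diagonal and entries $K_{ij}=\beta(J_{ij}-p)/(Np)$. Then
$$w=\tilde w\,e^{X},\qquad X(\sigma)=\sum_{i<j}K_{ij}\sigma_i\sigma_j .$$
Define $X$ on edges by $c=\tilde c\,e^{X}$. By the formula for $c$, the number $X(\gamma)$ lies between the values of $X$ at the two ends of $\gamma$.

Introduce two *deterministic* probability measures, one on configurations and one on edges:
$$\pi(\sigma)=\frac{\tilde w(\sigma)\tilde u(\sigma)}{\tilde M},\qquad \rho(\gamma)=\frac{\tilde c(\gamma)(\nabla_\gamma\tilde u)^2}{\widetilde{\operatorname{cap}}}.$$
By (1) and Cauchy–Schwarz,
$$\operatorname{cap}^2=\mathcal E(u,\tilde u)^2\le\mathcal E(u,u)\,\mathcal E(\tilde u,\tilde u)=\operatorname{cap}\cdot\widetilde{\operatorname{cap}}\cdot\rho(e^{X}),$$
$$\widetilde{\operatorname{cap}}^{\,2}=\Big(\sum_\gamma\tilde c\,\nabla u\,\nabla\tilde u\Big)^2\le\sum_\gamma\tilde c\,e^{X}(\nabla u)^2\sum_\gamma\tilde c\,e^{-X}(\nabla\tilde u)^2=\operatorname{cap}\cdot\widetilde{\operatorname{cap}}\cdot\rho(e^{-X}).$$
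Therefore
$$1/\rho(e^{-X})\ \le\ \operatorname{cap}/\widetilde{\operatorname{cap}}\ \le\ \rho(e^X). \tag{3}$$

### Step 3. The Curie–Weiss potential

Put $\phi(x)=\min\{1,e^x\}$ and $Y_i(\sigma)=X(\sigma^i)-X(\sigma)=-2\sigma_i(K\sigma)_i$. From $\sigma\in S_k$, the two chains move one level up or down with probabilities
$$q_\pm(\sigma)=\frac1N\sum_{i:\,\sigma_i=\mp1}\phi(x_\pm+Y_i),\qquad \tilde q_\pm(k)=\frac{1\mp m_k}2\,\phi(x_\pm), \tag{4}$$
where $x_\pm=\pm2\beta(m_k+h)+2\beta/N$. Since $|m_\pm|<1$, we have $\tilde q_\pm(k)\ge1/C$ for $a\le k\le b$. Neither chain can skip a level, so $u=\tilde u=1$ on levels $k\le a$, and $u=\tilde u=0$ on levels $k\ge b$.

Let $W_k=\sum_{\sigma\in S_k}\tilde w(\sigma)$. Stirling's formula gives, uniformly in $k$,
$$W_k=e^{-\beta Nf(m_k)+O(\log N)}.$$
Define resistances by $1/r_k=W_k\tilde q_+(k)=W_{k+1}\tilde q_-(k+1)$. The function $k\mapsto\sum_{j=k}^{b-1}r_j$ is $\tilde L$-harmonic for $a<k<b$. So $1/\widetilde{\operatorname{cap}}=\sum_{j=a}^{b-1}r_j$, and on $S_k$, for $a\le k\le b$,
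$$\tilde u=\widetilde{\operatorname{cap}}\sum_{j=k}^{b-1}r_j,\qquad 1-\tilde u=\widetilde{\operatorname{cap}}\sum_{j=a}^{k-1}r_j .$$

If $m_k\ge m_*$, each term of the first sum satisfies $r_j\le C/W_j\le N^C/W_k$, because $f$ decreases on $[m_*,m_+]$. If $m_k\le m_*$, each term of the second satisfies $r_j\le C/W_{j+1}\le N^C/W_k$, because $f$ increases on $[m_-,m_*]$. Thus, on $S_k$,
$$\big|\tilde u-\mathbf 1_{\{m_k\le m_*\}}\big|\le N^C\,\widetilde{\operatorname{cap}}/W_k . \tag{5}$$
We also have $\widetilde{\operatorname{cap}}\le1/r_k\le W_k$ for the level closest to $m_*$, and $\tilde M\ge W_a$. Hence
$$\widetilde{\operatorname{cap}}\le N^Ce^{-\beta Nf(m_*)}\le e^{-N/C}\,\tilde M. \tag{6}$$

### Step 4. The random potential

**Lemma 3.** *There is an event $G$ with $\mathbb P(G)\to1$ on which, everywhere on $S$,*
$$|X|\le C\sqrt N\qquad\text{and}\qquad |u-\tilde u|\le e^{C\sqrt N}\min\{\tilde u,1-\tilde u\}.$$

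*Proof.* Put $D=2\beta\sqrt N/p$, and let $G$ be the event that $\eta^{\mathsf T}K\sigma\le D$ for all $\sigma,\eta\in S$. Each $\eta^{\mathsf T}K\sigma$ is a sum of $\binom N2$ independent centred variables lying in intervals of length $2\beta/(Np)$. Hoeffding's inequality and a union bound give $\mathbb P(G^c)\le4^Ne^{-4N}$.

Assume that $G$ holds. Taking $\eta=\pm\sigma$ gives $|X|\le D/2$. Taking $\eta_i$ to be the sign of $(K\sigma)_i$ gives $\sum_i|Y_i|\le2D$. As $\phi$ is 1-Lipschitz, (4) yields $|q_\pm-\tilde q_\pm|\le2D/N$. So on the levels $a<k<b$ the ratios $\theta_\pm=q_\pm/\tilde q_\pm$ satisfy
$$e^{-\varepsilon}\le\theta_-/\theta_+\le e^{\varepsilon},\qquad \varepsilon=C/\sqrt N .$$

Now tilt the resistances. For real $t$ and $a\le k\le b$, define on $S_k$
$$g_t=\frac1{R_t}\sum_{j=k}^{b-1}e^{tj}r_j,\qquad R_t=\sum_{j=a}^{b-1}e^{tj}r_j .$$
Then $g_0=\tilde u$, and every $g_t$ agrees with $u$ on $A\cup B$. On $S_k$, for $a<k<b$,
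$$Lg_t=\frac{q_-e^{t(k-1)}r_{k-1}-q_+e^{tk}r_k}{R_t}=\frac{e^{tk}}{R_tW_k}\big(e^{-t}\theta_--\theta_+\big). \tag{7}$$
Hence $Lg_\varepsilon\le0\le Lg_{-\varepsilon}$, and the maximum principle gives
$$g_{-\varepsilon}\le u\le g_\varepsilon .$$
For $t=\pm\varepsilon$ the weights $e^{tj}$ vary by a factor of at most $e^{\varepsilon N}$. Therefore $u\le e^{\varepsilon N}\tilde u$ and $1-u\le e^{\varepsilon N}(1-\tilde u)$. Since $0\le u\le1$, the claim follows. ∎

By Lemma 3 and (5), on $G$ we have
$$|u-\tilde u|\le e^{C\sqrt N}\,\widetilde{\operatorname{cap}}/W_k\qquad\text{on } S_k. \tag{8}$$
Multiply by $w\le e^{C\sqrt N}\tilde w$ and sum over $S$. This gives
$$\Big|M-\sum w\tilde u\Big|\le e^{C\sqrt N}\,\widetilde{\operatorname{cap}},\qquad\text{whereas}\qquad \sum w\tilde u=\tilde M\,\pi(e^X)\ge e^{-C\sqrt N}\tilde M .$$
By (6) the error is negligible. Thus, uniformly on $G$,
$$M/\tilde M=(1+o(1))\,\pi(e^X). \tag{9}$$
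Together with (2) and (3), this shows that on $G$
$$(1-o(1))\,\frac{\pi(e^X)}{\rho(e^X)}\ \le\ \frac T{\tilde T}\ \le\ (1+o(1))\,\pi(e^X)\,\rho(e^{-X}). \tag{10}$$

### Step 5. The tails

The $K_{ij}$, $i<j$, are independent, centred, of size $O(1/N)$, and have variance $4\alpha/N^2$. Taylor expansion gives, uniformly over coefficients $z_{ij}$ in a fixed bounded interval,
$$\log\mathbb E\exp\sum_{i<j}z_{ij}K_{ij}=\frac{2\alpha}{N^2}\sum_{i<j}z_{ij}^2+O(1/N). \tag{11}$$
So for fixed real $\lambda$ we have $\mathbb Ee^{\lambda X(\sigma)}=e^{\alpha\lambda^2+o(1)}$, uniformly in $\sigma$. For an edge $\gamma=\{\sigma,\sigma^i\}$ we have $e^{\lambda X(\gamma)}\le e^{\lambda X(\sigma)}+e^{\lambda X(\sigma^i)}$.

If $\lambda\ge1$ or $\lambda<0$, then $x\mapsto x^\lambda$ is convex on $(0,\infty)$. Jensen's inequality for $\pi$ and for $\rho$ gives
$$\mathbb E\big[\pi(e^X)^\lambda\big]\le e^{\alpha\lambda^2+o(1)},\qquad \mathbb E\big[\rho(e^{\pm X})^\lambda\big]\le2e^{\alpha\lambda^2+o(1)}.$$
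Fix $0<t<s/2$. Markov's inequality with $\lambda=1+t/(2\alpha)$ gives
$$\mathbb P\big(\pi(e^X)>e^{\alpha+t}\big)\le e^{-t^2/(4\alpha)+o(1)},\qquad \mathbb P\big(\rho(e^{\pm X})>e^{\alpha+t}\big)\le2e^{-t^2/(4\alpha)+o(1)}.$$
With $\lambda=-t/(2\alpha)$ it gives
$$\mathbb P\big(\pi(e^X)<e^{-t}\big)\le e^{-t^2/(4\alpha)+o(1)}.$$

These four events and $G^c$ have total probability at most $6e^{-t^2/(4\alpha)}+o(1)$. Outside them, (10) yields $e^{-\alpha-s}\le T/\tilde T\le e^{2\alpha+s}$ for large $N$. Let $N\to\infty$ and then $t\uparrow s/2$. This proves Theorem 1. ∎

## 3. Comparison with the statement in [6]

The constants in [6] are $C_1=e^{-2\beta(1+h)-\alpha+\kappa}$ and $C_2=e^{2\beta(1+h)+2\alpha}$, where
$$\kappa=\alpha+\max_{0<y<1}\Big\{\log y-\frac{\beta\sqrt{2\alpha+\log(c_1/(1-y)^2)}}{p\sqrt{2c_2}}\Big\}.$$
Here $c_1e^{-c_2t^2}$ is the tail bound in Talagrand's inequality. Necessarily $c_1\ge1$ (take $t=0$) and $c_2\le1/2$ (apply the inequality to normalised sums of random signs). Hence $\kappa\le\alpha-\beta\sqrt{2\alpha}/p<0$.

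It follows that $C_1<e^{-\alpha}$ and $C_2>e^{2\alpha}$. So Theorem 1 gives the main theorem of [6] with its own $C_1,C_2$, and with
$$k_1=6,\qquad k_2=\frac1{16\alpha}=\frac{p}{4\beta^2(1-p)}\ge\frac{p^2}{\beta^2}.$$
This exponent is at least four times the one obtained from [5].

Two points of wording in [6] deserve comment.

* The constant $k_2$ is called absolute there, although the proof gives a multiple of $p^2/\beta^2$ [6, Proposition 2.1]. Dependence on the parameters cannot be avoided. For any $C_1,C_2,k_1$ independent of $s$, Theorem 2 forces $k_2\le1/\big(4\alpha(m_-^2-m_*^2)^2\big)$, which tends to $0$ with $p$.
* The statement is written with $\lim$, while the proof bounds the $\liminf$. Theorem 2 shows that the limit does exist.

## 4. Complement: proof of Theorem 2

### The upper bound in (3) is sharp

**Lemma 4.** $\operatorname{cap}/\widetilde{\operatorname{cap}}=\rho(e^X)+o_{\mathbb P}(1)$.

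*Proof.* By (1), and by (7) with $t=0$,
$$\rho(e^X)-\frac{\operatorname{cap}}{\widetilde{\operatorname{cap}}}=\frac{\mathcal E(\tilde u,\tilde u-u)}{\widetilde{\operatorname{cap}}}=\sum_{a<k<b}\frac1{|S_k|}\sum_{\sigma\in S_k}e^X(\theta_+-\theta_-)(\tilde u-u). \tag{12}$$
Since $m_*=\tanh(\beta(m_*+h))$ and $h>0$, we have $m_*+h\ne0$. Fix $0<\delta<|m_*+h|/2$. On $G$, the levels with $|m_k-m_*|>\delta$ contribute $o(1)$ to (12), by (6) and (8).

There are at most $\delta N+1$ other levels. On them $|x_\pm|\ge1/C$, with $C$ independent of $\delta$. The function $\phi$ is Lipschitz and satisfies $|\phi''|\le1$ away from $0$, so
$$|\phi(x_\pm+y)-\phi(x_\pm)-\phi'(x_\pm)y|\le Cy^2\qquad\text{for all real }y.$$
By (4),
$$N|\theta_\pm-1|\le C\Big|\sum_{i:\,\sigma_i=\mp1}Y_i\Big|+C\sum_iY_i^2 .$$
Both sums are bounded in $L^2(\mathbb P)$, uniformly in $\sigma$. Indeed, the first is a linear form in the $K_{ij}$ with coefficients of modulus at most $4$. For the second, $\mathbb EY_i^4\le C/N^2$, because $Y_i$ is a sum of $N-1$ independent centred terms of size $O(1/N)$.

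Since $\mathbb Ee^{2X}\le C$, Cauchy–Schwarz gives $\mathbb E\big[e^X|\theta_+-\theta_-|\big]\le C/N$. As $|\tilde u-u|\le1$, these levels contribute at most $C\delta+o(1)$ to (12) in $L^1(\mathbb P)$. Let $N\to\infty$ and then $\delta\downarrow0$. ∎

### Averages of $e^X$

The centring by $m^2\xi$ in the next lemma is an idea of Kabluchko, Löwe and Schubert [9], who used it for the partition function.

**Lemma 5.** *Let $\mu=\mu_N$ be deterministic, permutation-invariant probability measures on $S$ under which the magnetisation $\bar\sigma=\frac1N\sum_i\sigma_i$ tends in probability to a constant $m$. Then*
$$\log\mu(e^X)=m^2\xi+\alpha(1-m^4)+o_{\mathbb P}(1).$$

*Proof.* Let $V=\mu(e^{X-m^2\xi})$, and note that $X-m^2\xi=\sum_{i<j}K_{ij}(\sigma_i\sigma_j-m^2)$. Put $Q=\frac1N\sum_i\sigma_i\eta_i$ and
$$\Gamma(\sigma,\eta)=\frac2{N^2}\sum_{i<j}(\sigma_i\sigma_j-m^2)(\eta_i\eta_j-m^2)=Q^2-m^2\bar\sigma^2-m^2\bar\eta^2+m^4+O(1/N).$$
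By (11),
$$\mathbb EV=\mu\big(e^{\alpha\Gamma(\sigma,\sigma)}\big)+o(1),\qquad \mathbb EV^2=\mu^{\otimes2}\big(e^{\alpha[\Gamma(\sigma,\sigma)+2\Gamma(\sigma,\eta)+\Gamma(\eta,\eta)]}\big)+o(1).$$
Permutation invariance gives
$$\mu^{\otimes2}(Q)=\mu(\sigma_1)^2\to m^2,\qquad \mu^{\otimes2}(Q^2)=\mu(\sigma_1\sigma_2)^2+O(1/N)\to m^4.$$
So in $\mu^{\otimes2}$-probability, $Q\to m^2$, $\Gamma(\sigma,\eta)\to0$ and $\Gamma(\sigma,\sigma)\to1-m^4$. As $\Gamma$ is bounded, $\mathbb EV\to e^{\alpha(1-m^4)}$ and $\mathbb EV^2\to e^{2\alpha(1-m^4)}$. Chebyshev's inequality finishes the proof. ∎

### Conclusion

Lemma 5 applies to $\pi$ with $m=m_-$. Indeed, the levels with $m_k>m_*$ have exponentially small mass, by (5) and (6). The other levels satisfy $\pi(S_k)\le W_k/W_a$, and $m_-$ is the unique minimiser of $f$ on $[-1,m_*]$.

Let $\rho'$ be the law of the lower end of an edge drawn from $\rho$. It is supported on the levels $a\le k<b$, and
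$$\rho'(S_k)=\widetilde{\operatorname{cap}}\;r_k\le C\,\widetilde{\operatorname{cap}}/W_k.$$
So, by (6), Lemma 5 applies to $\rho'$ with $m=m_*$. For $\gamma=\{\sigma,\sigma^i\}$ we have
$$|e^{X(\gamma)}-e^{X(\sigma)}|\le\big(e^{X(\sigma)}+e^{X(\sigma^i)}\big)|Y_i|.$$
The right side has mean $O(N^{-1/2})$ by Cauchy–Schwarz. Hence $\rho(e^X)=\rho'(e^X)+o_{\mathbb P}(1)$.

By the central limit theorem, $\xi$ converges in law to $\mathcal N(0,2\alpha)$. In particular $\log\rho'(e^X)$ is tight, so we may take logarithms in Lemma 4. With (2), (9) and Lemma 5, this gives
$$\log(T/\tilde T)=\log\pi(e^X)-\log\rho'(e^X)+o_{\mathbb P}(1)=(m_-^2-m_*^2)\,\xi-\alpha(m_-^4-m_*^4)+o_{\mathbb P}(1).$$

Finally, the two zeros $\pm\sqrt{1-1/\beta}$ of $f''$ separate the three zeros of $f'$. Thus $m_*^2<1-1/\beta<m_-^2$, and the limiting variance is positive. ∎

## References

1. A. Bianchi, A. Bovier, D. Ioffe, *Sharp asymptotics for metastability in the random field Curie–Weiss model*, Electron. J. Probab. 14 (2009), 1541–1603.
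2. A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in stochastic dynamics of disordered mean-field models*, Probab. Theory Related Fields 119 (2001), 99–161.
3. A. Bovier, V. Gayrard, *The thermodynamics of the Curie–Weiss model with random couplings*, J. Stat. Phys. 72 (1993), 643–664. (The idea of bounding $H-\tilde H$ uniformly, used in Lemma 3, goes back to this paper.)
4. A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
5. A. Bovier, F. den Hollander, S. Marello, E. Pulvirenti, M. Slowik, *Metastability of Glauber dynamics with inhomogeneous coupling disorder*, arXiv:2209.09827.
6. A. Bovier, S. Marello, E. Pulvirenti, *Metastability for the dilute Curie–Weiss model with Glauber dynamics*, Electron. J. Probab. 26 (2021); arXiv:1912.10699.
7. F. den Hollander, O. Jovanovski, *Glauber dynamics on the Erdős–Rényi random graph*, arXiv:1912.10591.
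8. J. L. A. Dubbeldam, V. Lenz Burnier, E. Pulvirenti, M. Slowik, *Metastability for the Curie–Weiss–Potts model with unbounded random interactions*, arXiv:2505.11260.
9. Z. Kabluchko, M. Löwe, K. Schubert, *Fluctuations of the magnetization for Ising models on Erdős–Rényi random graphs – the regimes of low temperature and external magnetic field*, ALEA 19 (2022), 537–563; arXiv:2012.08204.
10. A. Schlichting, M. Slowik, *Poincaré and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities*, Ann. Appl. Probab. 29 (2019); arXiv:1705.05135.
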